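\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand\scat{\operatorname{sc}}
\newcommand\bo{\operatorname{b}}
\newcommand\dom{\operatorname{dom}}
\newcommand\bbR{\mathbb R}
\newcommand\pa{\partial}

\begin{document}
\title{Scattering configuration spaces in coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melrose and Singer constructed the $n$-fold scattering stretched product
$X^n_{\scat}$ of a compact manifold with boundary and showed, by repeatedly
commuting blow ups, that the projections lift to b-fibrations. We give a
short proof in which no blow ups are interchanged. Coordinates on
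$X^n_{\scat}$ are obtained by describing each point of a cluster relative to
the nearest of its predecessors, sorting the resulting functions by size and
taking ratios. In these coordinates a projection discards some of the
functions and is visibly a b-fibration. The same computation shows that the
space exists, is independent of the order of blow up and is symmetric.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

When Euclidean space, or any space with a conic end, is regarded as the
interior of a compact manifold with boundary $X$, a function of $n$ points is
seldom well behaved on $X^n$. The points may escape to infinity at different
rates, and may stay together in clusters as they do so. The scattering
stretched product $X^n_{\scat}$ is a blow up of $X^n$ which separates these
regimes. For $n=2,3$ it underlies the scattering calculus of \cite{Msc}.
Melrose and Singer \cite{MS} defined it for every $n$ and proved that the
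projections lift to b-fibrations
\begin{equation}
X^n_{\scat}\longrightarrow X^{n-1}_{\scat}\longrightarrow\cdots
\longrightarrow X^2_{\scat}\longrightarrow X,
\end{equation}
so that points can be integrated out without losing asymptotic expansions.
This note gives a short, self-contained proof of their result
\cite[Theorem~10.1]{MS}, including the construction of the spaces. It appears
below as Theorem~\ref{main}.

The proof in \cite{MS}, the only one for general $n$ of which we are aware,
rearranges the blow ups defining $X^n_{\scat}$ until those defining
$X^{n-1}_{\scat}\times X$ come first. This takes a theory of reordering for
boundary faces, a theory of families of diagonals, and three further
commutation results. General theorems on the order of blow up have since been
proved by Kottke \cite{K}, by Ammann, Mougel and Nistor \cite{AMN} and by
Melrose \cite{Mgp}. They concern families closed under intersection, which the
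family \eqref{HR} below is not. For a vector space, Kottke also builds an
alternative tower of b-fibrations from many-body compactifications. We use
none of these results. Nor do we need, or reprove, the intermediate statement
in \cite{MS} that $X^n_{\scat}$ is an iterated blow up of
$X^{n-1}_{\scat}\times X$.

Instead we compute in coordinates, of a type with a long history. Ordering
variables by size and passing to successive ratios is the device of Hepp
sectors \cite{H}. Charts built from adapted bases are due to De Concini and
Procesi \cite{DP}; see \cite{GD} for a recent treatment of real blow ups.
Chains of partitions, recording relative rates of collision, index the strata
of Ulyanov's refinement \cite{U} of the Fulton--MacPherson space \cite{FM}.
Joining each point to its nearest predecessor is a familiar way to grow a
spanning tree. What is added here is that charts of this type can be carried
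through the blow ups of \cite{MS} in their given order, and can be chosen
compatibly with the projections.

\subsection{Boundary products}
Throughout, $X$ is compact and of dimension $m$, with interior $X^\circ$ and
boundary defining function $x$. As in \cite{MS}, $\pa X$ is taken to be
connected. Write $[n]=\{1,\dots,n\}$, denote points of $X^n$ by
$z=(z_1,\dots,z_n)$ and put $x_i=x(z_i)$. The boundary faces of $X^n$ are
\[
B_C=\{x_i=0,\ i\in C\},\qquad \emptyset\ne C\subset[n].
\]
Blowing them all up gives the b-stretched product $X^n_{\bo}$. The order of
blow up is required to be \emph{admissible}, meaning that $B_C$ precedes
$B_{C'}$ whenever $C\supsetneq C'$. Blowing up a boundary hypersurface has no
effect, but it is convenient to keep such centres in the list. A set and its
lifts are denoted by the same letter.

\subsection{Clusters}
A \emph{clustering} is an equivalence relation $R$ on a non-empty subset
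$\dom R$ of $[n]$. We regard it as a subset of $[n]^2$, so clusterings are
partially ordered by inclusion. Each determines a multi-diagonal
$D_R=\{z_i=z_j,\ (i,j)\in R\}$ and, after lifting to $X^n_{\bo}$, a centre
\begin{equation}\label{HR}
H_R=B_{\dom R}\cap D_R\subset X^n_{\bo}.
\end{equation}
If all classes of $R$ are singletons this is a boundary hypersurface. The other
$H_R$ are the boundary diagonals $H_{A,\mathfrak b}$ of \cite{MS}, with
$\mathfrak b$ recording the classes of more than one element. The space
$X^n_{\scat}$ is obtained from $X^n_{\bo}$ by blowing up all the $H_R$ in an
\emph{admissible} order, which now means that
\begin{equation}\label{adm}
R\supsetneq S\Longrightarrow H_R\text{ precedes }H_S.
\end{equation}

If $R\supsetneq S$ then either $D_R\subsetneq D_S$, or $D_R=D_S$ and
$B_{\dom R}\subsetneq B_{\dom S}$ in $X^n$. So every order which respects the
lexicographic ordering prescribed in the Introduction of \cite{MS} is
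admissible, once the hypersurfaces are appended at the end.\footnote{The
chain-orders of \cite[\S7]{MS} are understood to obey this prescription, as
the proof of Proposition~7.4 there requires. That is, a tie such as that
between $\{z_1=z_2=z_3=z_4\}$ and $\{z_1=z_2,\ z_3=z_4\}$ is broken in favour
of the smaller diagonal.}

\subsection{Stretched projections}
The argument rests on two observations. The first is that, although there are
many admissible orders, near any one point there is no choice: of the centres
through the point which remain at a given stage, one has a clustering
containing all the others. So the whole construction can be followed in
projective coordinates. The outcome is that one lists $mn$ functions, groups
them by order of magnitude and picks a representative $\sigma_a$ of each
magnitude. The ratios $\sigma_a/\sigma_{a-1}$ are the boundary coordinates,
and the other functions, divided by their representatives, are the interior
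coordinates.

The second observation is that the list can be drawn up one point at a time,
the entries for $z_j$ depending only on $z_1,\dots,z_j$. The list for $X^l$ is
then the beginning of the list for $X^n$. Discarding the rest drops some
interior coordinates and deletes some magnitudes, which multiplies consecutive
boundary coordinates together. This is the local form of a b-fibration.

The two standard facts we need are recalled in \S\ref{mwc}. The charts are
defined in \S\ref{charts}, where the effect of discarding functions is
computed. They are constructed on $X^n_{\bo}$ in \S\ref{bconf}, adapted to the
diagonals in \S\ref{diags} and carried through the remaining blow ups in
\S\ref{scconf}. The theorem follows in \S\ref{proj}. As a by-product, the
boundary exponents of the stretched projections are read off in \S\ref{hyps}.

\section{Manifolds with corners}\label{mwc}

Our conventions are those of \cite{Mdao} and \cite[\S1]{MS}. \emph{Adapted
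coordinates} near $p\in M$ consist of boundary coordinates $\rho_a\ge0$, which
vanish at $p$, and interior coordinates $\theta$, which need not. A
\emph{p-submanifold} is a closed set which, near each of its points, is the
zero set of some of the members of a system of adapted coordinates.

\subsection{Blow up}
Suppose that $H$ is a p-submanifold, given by $w=0$ in adapted coordinates
$(w,w')$ near $p\in H$, and that $\tilde p\in[M;H]$ lies over $p$. The function
$w/|w|$ is continuous near $\tilde p$. Call $e=\pm w_i$ \emph{dominant} if
$e/|w|$ is positive at $\tilde p$. Such an $e$ always exists, and then
\[
e,\qquad w_j/e\quad(j\ne i),\qquad w'
\]
are adapted coordinates near $\tilde p$. These are the usual projective
coordinates. The front face is $\{e=0\}$. The ratio $w_j/e$ is a boundary
coordinate exactly when $w_j$ is one and the ratio vanishes at $\tilde p$.

The lift of $H$ is the front face, and the lift of a set $Y\not\subset H$ is
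the closure of $Y\setminus H$. If $L$ and $L'$ are linear then, for such a set,
\begin{equation}\label{lift}
Y=\{Lw=0,\ L'w'=0\}\quad\text{lifts to}\quad\{L(w/e)=0,\ L'w'=0\}
\end{equation}
near $\tilde p$. Indeed the two systems agree where $e>0$, and the second
places no constraint on the coordinate $e$. All this remains true when $w$ is
a single boundary coordinate, in which case $[M;H]=M$.

\subsection{b-fibrations}
Suppose that near each point a smooth map has the form
\begin{equation}\label{normal}
\rho'_b=\prod_{a\in I_b}\rho_a,\qquad \theta'=\text{some of the }\theta,
\end{equation}
in adapted coordinates, the sets $I_b$ being non-empty and disjoint. Then it
is a b-fibration. It is a b-map because the order of vanishing of a pulled
back boundary defining function is locally constant, hence constant, along
each boundary hypersurface. It is b-normal because the $I_b$ are disjoint. Its
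b-differential is onto because $\rho_a\pa_{\rho_a}$ is sent to
$\rho'_b\pa_{\rho'_b}$ for $a\in I_b$, and each $\pa_{\theta'}$ is the image of
the corresponding $\pa_\theta$.

\section{Scale charts}\label{charts}

Let $M$ be obtained from $X^n$ by successively blowing up p-submanifolds of
the boundary, so that its interior is $(X^\circ)^n$. We study a point $p\in M$
by fixing a sequence in $(X^\circ)^n$ which converges to it. The symbols
$\to$, $O$ and $o$ always refer to this sequence, and $f\asymp g$ means that
$f=O(g)$ and $g=O(f)$. Finitely many terms of the sequence are discarded
whenever convenient.

A \emph{frame} $F$ is a list of $mn$ smooth functions which are defined, and
separate points, on $U\cap(X^\circ)^n$, where $U$ is a neighbourhood of the
limit of the sequence in $X^n$. In addition each $f\in F$ is assigned a
positive sequence, called its \emph{size}.

\begin{definition}\label{scale}
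The frame $F$ gives a \emph{scale chart} at $p$ if there are functions
$\sigma_0=1,\sigma_1,\dots,\sigma_K$, the \emph{scales}, such that:
\begin{enumerate}
\item the size of each $f\in F$ is $\asymp\sigma_a$ for some $a=a(f)$, the
\emph{level} of $f$;
\item for $a\ge1$, $\sigma_a=\pm f$ for some $f\in F$ of level $a$, the
\emph{leader} of that level;
\item the functions
\[
\rho_a=\sigma_a/\sigma_{a-1}\quad(1\le a\le K),\qquad
\theta_f=f/\sigma_{a(f)}\quad(f\text{ not a leader})
\]
extend to be, respectively, the boundary and the interior members of a system
of adapted coordinates near $p$.
\end{enumerate}
\end{definition}

Since $\sigma_a=o(\sigma_{a-1})$, the level is unique. Any $f$ of level
$a\ge1$ with $|f|\asymp\sigma_a$ can be made the leader. For if it is not the
leader already then $t=|\theta_f|$ is positive at $p$. Replacing $\sigma_a$ by
$t\sigma_a$ multiplies $\rho_a$ by $t$, divides $\rho_{a+1}$ (if $a<K$) and the
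other $\theta_g$ of level $a$ by $t$, and replaces $\theta_f$ by $\pm1/t$. This
is a change of adapted coordinates.

\begin{lemma}\label{forget}
Let $l\le n$, let $\pi(z)=(z_1,\dots,z_l)$, and let $M$ and $M'$ be blow ups of
$X^n$ and $X^l$ as above. Suppose that a sequence converges to $p\in M$ and
its image under $\pi$ converges to $p'\in M'$. Suppose also that frames $F$
and $F'$ give scale charts at $p$ and $p'$, and that $F'$, pulled back by
$\pi$, is part of $F$, with the same sizes. Then $\pi$ extends from the
interior to a smooth map near $p$, of the form \eqref{normal}.
\end{lemma}

\begin{proof}
Let $\sigma'_0,\dots,\sigma'_{K'}$ be the scales at $p'$. The leader of level
$b$ in $F'$ has some level $a_b$ in $F$. Its size is the same in both frames,
so $\sigma'_b\asymp\sigma_{a_b}$ and $0=a_0<a_1<\dots<a_{K'}$. After changing
leaders in $F$ we have $\sigma'_b=\sigma_{a_b}$. An element of $F'$ of level
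$b$ has level $a_b$ in $F$, and is now a leader in both frames or in neither.
Hence in the interior
\begin{equation}\label{proj-coords}
\pi^*\rho'_b=\prod_{a_{b-1}<a\le a_b}\rho_a,\qquad \pi^*\theta'_f=\theta_f.
\end{equation}
The right-hand sides define a smooth map $\Phi$, of the form \eqref{normal},
from a neighbourhood of $p$ into the chart at $p'$, with $\Phi(p)=p'$. For an
interior point $z$ near $p$, the functions in $F'$ take the same values at
$\Phi(z)$ as at $\pi(z)$, since they are monomials in $\rho'$ and $\theta'$.
Both points lie in the set on which $F'$ separates points, so
$\Phi(z)=\pi(z)$.
\end{proof}

\section{Boundary configuration spaces}\label{bconf}

Fix once and for all a chart around each point of $X$, of the form $(x,y)$ at
boundary points. Given a sequence which converges in $X^n$, use the chart at
$\lim z_i$ on the $i$th factor and set $A=\{i;\ x_i\to0\}$. The resulting $mn$
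coordinate functions form the \emph{product frame}. For $i\in A$ the function
$x_i$ is given size $x_i$, and all the other functions are given size $1$.
Whenever scales have been chosen we write
\[
A_a=\{i;\ x_i=O(\sigma_a)\}.
\]

\begin{lemma}\label{b-chart}
If the sequence converges to $q\in X^n_{\bo}$ then the product frame gives a
scale chart at $q$. The $B_C$ through $q$ are the $B_{A_a}$, $1\le a\le K$,
and $B_{A_a}=\{\rho_a=0\}$ near $q$.
\end{lemma}

\begin{proof}
Follow the limit of the sequence through the blow ups. We claim that at each
stage there are scales $\sigma_0,\dots,\sigma_k$ for which, with
$I=\{i;\ x_i=o(\sigma_k)\}$, the following hold near the limit.
\begin{itemize}
\item Definition~\ref{scale} is satisfied, except that the $x_i$ with $i\in I$
have no level and contribute instead the boundary coordinates $x_i/\sigma_k$.
\item Of the faces through the limit, those already blown up are the
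$B_{A_a}=\{\rho_a=0\}$, $1\le a\le k$. Those which remain are the
$B_C=\{x_i/\sigma_k=0,\ i\in C\}$ for all non-empty $C\subset I$.
\end{itemize}
On $X^n$ this is true with $k=0$, and it is unaffected by blowing up a face
which misses the limit. Of the remaining faces through the limit, $B_I$ comes
first. On blowing it up, choose a dominant $e=x_i/\sigma_k$ and put
$\sigma_{k+1}=x_i$. Then $A_{k+1}=I$, the front face is $\{\rho_{k+1}=0\}$, and
the other new coordinates are the $x_j/\sigma_{k+1}$, $j\in I\setminus\{i\}$.
Those which do not vanish at the limit are interior coordinates, and the
corresponding $x_j$ receive level $k+1$. The rest are boundary coordinates,
indexed by the new set $I$. By \eqref{lift}, for $C\subsetneq A_{k+1}$ the face
$B_C$ lifts to $\{x_j/\sigma_{k+1}=0,\ j\in C\}$, so the claim holds with $k+1$
in place of $k$. At the end no faces remain, so $I$ is empty.
\end{proof}

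\section{Multi-diagonals}\label{diags}

Next we modify the product frame to suit the diagonals. Three conditions will
be imposed on the sequence, each of which can be arranged in turn by passing
to a subsequence. The first is
\begin{itemize}
\item[(S1)] the sequence converges in $X^n$ and each $x_i/x_j$ has a limit in
$[0,\infty]$.
\end{itemize}
Define an equivalence relation on $A$ by
\[
E=\{(i,j)\in A^2;\ \lim z_i=\lim z_j,\ x_i/x_j\to1\}.
\]
For $(i,j)\in E$ the same chart is used for $z_i$ and $z_j$, and we put
\[
u_{ij}=\bigl(\log(x_i/x_j),\ y_i-y_j\bigr)\in\bbR^m,\qquad
r_{ij}=x_i+|u_{ij}|.
\]
Then $u_{ij}\to0$, $u_{ij}+u_{jh}=u_{ih}$, and $u_{ij}=0$ exactly where
$z_i=z_j$. Also
\begin{equation}\label{triangle}
r_{ii}=x_i\le r_{ij},\qquad r_{ij}\asymp r_{ji},\qquad
r_{ih}\le r_{ij}+r_{jh}.
\end{equation}

Call the least element of each class of $E$ a \emph{head} and the other
elements \emph{followers}. For a follower $j$, let $j^-$ be its nearest
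predecessor: the index $i<j$ in its class which minimizes $|u_{ji}|$, the least
such index in case of a tie. We require that
\begin{itemize}
\item[(S2)] each $j^-$ is the same for all terms of the sequence,
\end{itemize}
and abbreviate $u_j=u_{jj^-}$, $r_j=r_{jj^-}$.

In the product frame replace $(x_j,y_j)$, for each follower $j$, by the $m$
components of $u_j$. The new list $F$ still separates points, since $z_j$ is
determined by $z_{j^-}$ and $u_j$. For a sequence $\tau\ge0$, let $F_\tau$ be
the frame consisting of this list, in which
\begin{equation}\label{sizes}
\text{the components of $u_j$ have size }\tau+r_j
\end{equation}
and the other functions keep their sizes. The last condition is
\begin{itemize}
\item[(S3)] $|f|/r_j$ has a limit in $[0,\infty]$ for each $f\in F$ and each
follower $j$.
\end{itemize}
A sequence satisfying (S1)--(S3) will be called \emph{sorted}. Every point of
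a blow up $M$ is the limit of a sorted sequence, since the interior is dense.

\begin{lemma}\label{tree}
For $(i,j)\in E$ the function $u_{ij}$ is a sum of terms $\pm u_h$, in each of
which $h$ is a follower with $r_h=O(r_{ij})$.
\end{lemma}

\begin{proof}
We may suppose that $i<j$. Then $u_{ji}=u_j+u_{j^-i}$. By the choice of $j^-$
we have $|u_j|\le|u_{ji}|$ along the sequence, and hence
$|u_{j^-i}|\le2|u_{ji}|$. As $x_i\asymp x_j\asymp x_{j^-}$, both $r_j$ and
$r_{j^-i}$ are $O(r_{ij})$. Now use induction on the larger index.
\end{proof}

\begin{lemma}\label{start}
If a sorted sequence converges to $q\in X^n_{\bo}$ then $F_1$ gives a scale
chart at $q$. The centres through $q$ are the $H_S$ with $S\subset E$ and
$\dom S=A_b$ for some $b\ge1$, and near $q$
\[
H_S=\{\rho_b=0,\ u_{ij}=0\text{ for }(i,j)\in S\}.
\]
\end{lemma}

\begin{proof}
In the chart of Lemma~\ref{b-chart} the $x_i$ in one class have the same level,
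so all leaders may be taken to be of the form $x_c$ with $c$ a head. If $j$ is
a follower and $x_j$ has level $a$, then $x_j/\sigma_a>0$ and $y_j$ are interior
coordinates and
\[
u_j=\bigl(\log(x_j/\sigma_a)-\log(x_{j^-}/\sigma_a),\ y_j-y_{j^-}\bigr).
\]
Since $j^-<j$, replacing them by $u_j$ is a triangular change of interior
coordinates. As $1+r_j\asymp1$, the result is a scale chart for $F_1$.

By Lemma~\ref{b-chart}, $q\in B_{\dom S}$ exactly when $\dom S=A_b$ for some
$b\ge1$, so assume this. The lift of $D_S$ is the closure of
$D_S\cap(X^\circ)^n$. Suppose that it contains $q$, and let $(i,j)\in S$. Then
$\lim z_i=\lim z_j$. Moreover $x_i/x_j$ or its reciprocal is smooth near $q$
and equal to $1$ on $D_S$, so $x_i/x_j\to1$. Thus $S\subset E$. Conversely, if
$S\subset E$ then in the interior near $q$ the equations of $D_S$ are
$u_{ij}=0$, $(i,j)\in S$. By Lemma~\ref{tree} these are linear equations in the
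interior coordinates $u_h$, so they also define the closure, and they hold at
$q$.
\end{proof}

\section{Scattering configuration spaces}\label{scconf}

Fix an admissible order, and let $M$ be obtained from $X^n_{\bo}$ by blowing up
an initial segment of the $H_R$. Call the remaining centres \emph{pending}. The
next result shows that the construction can always be continued, and that its
only local effect is to lower $\tau$ in \eqref{sizes}.

\begin{proposition}\label{induct}
The first pending centre, if there is one, is a p-submanifold of $M$.
Moreover, if a sorted sequence converges to $p\in M$ then for some $\tau$ the
frame $F_\tau$ gives a scale chart at $p$ with the following properties.
\begin{enumerate}
\item[(i)] $\tau$ is one of the scales, $\tau=\sigma_k$.
\item[(ii)] Put $R=\{(i,j)\in E;\ r_{ij}=o(\tau)\}$. Then $H_S$ is pending and
contains $p$ if and only if $S\subset R$ and $\dom S=A_b$ for some $b>k$. In
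that case, near $p$,
\begin{equation}\label{HS}
H_S=\{\rho_b=0,\ u_{ij}/\tau=0\text{ for }(i,j)\in S\}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For $M=X^n_{\bo}$ the statement about sequences is Lemma~\ref{start}, with
$k=0$ and $R=E$. Assume it for $M$. We show that the first pending centre $H_T$
is a p-submanifold, and then prove the statement for $[M;H_T]$.

\emph{The centre.} By \eqref{sizes}, the only functions of level greater than
$k$ are of the form $x_c$. Also each $x_i$, $i\in A$, is comparable to a scale,
namely that of its head. So if $k<K$ then, by \eqref{triangle}, $R$ is a
clustering with domain $A_{k+1}$. By (ii), $H_R$ is pending and contains $p$,
and by \eqref{adm} it precedes every other pending centre through $p$.

Let $J$ be the set of followers $j$ with $r_j=o(\tau)$. For $j\in J$ the
components of $u_j$ have level $k$ and, being $o(\tau)$, are not leaders. So
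$v=(u_j/\tau)_{j\in J}$ is a list of interior coordinates vanishing at $p$. The
functions $u_{ij}/\tau$, $(i,j)\in R$, include these coordinates and by
Lemma~\ref{tree} are linear in them. Hence \eqref{HS} becomes
\[
H_R=\{w=0\},\qquad w=(\rho_{k+1},v).
\]
Any point of $H_T$ is the limit of a sorted sequence, and for that sequence
$k<K$ and $T=R$. So $H_T$ is a p-submanifold.

\emph{The new chart.} Let a sorted sequence converge to a point
$\tilde p\in[M;H_T]$ lying over $p$. If $p\notin H_T$ nothing changes, so
suppose that $p\in H_T$ and hence $T=R$. Choose a dominant $e$, taking
$e=\rho_{k+1}$ if possible, and put $\tau'=e\tau$. The entries of
\[
\tau w=\bigl(\sigma_{k+1},\ (u_j)_{j\in J}\bigr)
\]
are $O(\tau')$, and the one chosen is $\pm\tau'$. In projective coordinates $w$
is replaced by $e=\tau'/\sigma_k$ and the ratios of the other entries to
$\tau'$. There are two cases.
\begin{itemize}
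\item If $e=\rho_{k+1}$ then $\tau'=\sigma_{k+1}$. The scales are unchanged,
and the components of the $u_j$, $j\in J$, move to level $k+1$.
\item Otherwise $\sigma_{k+1}/\tau'$ vanishes at $\tilde p$, so it is a
boundary coordinate. We insert $\tau'$ as a new scale between $\sigma_k$ and
$\sigma_{k+1}$. The components of the $u_j$, $j\in J$, make up the new level.
\end{itemize}
In both cases this is a scale chart for $F_{\tau'}$, because the levels agree
with the sizes. Indeed for $j\in J$ we have $x_j=O(\sigma_{k+1})$, so
$r_j=O(\tau')$ and $\tau'+r_j\asymp\tau'$. For any other follower (there are
none if $k=0$) we have $\tau=O(r_j)$ by (S3), so $\tau'+r_j\asymp\tau+r_j$.
This proves (i) at $\tilde p$.

\emph{The pending centres.} We keep the old numbering of the scales. A pending
centre through $\tilde p$ must be the lift of one of the $H_S$ in \eqref{HS},
with $S\ne R$. Such an $H_S$ is not contained in $H_R$: either $b>k+1$, or $S$
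splits a class of $R$ and its equations do not force $v=0$. So by \eqref{lift}
its lift is given near $\tilde p$ by
\[
\hat\rho_b=0,\qquad u_{ij}/\tau'=0\text{ for }(i,j)\in S,
\]
where $\hat\rho_{k+1}=\sigma_{k+1}/\tau'$ and $\hat\rho_b=\rho_b$ for $b>k+1$.
These equations hold at $\tilde p$ exactly when $\sigma_b=o(\tau')$ and
$u_{ij}=o(\tau')$ for $(i,j)\in S$. As $\dom S=A_b$, this says that
\[
S\subset R'=\{(i,j)\in E;\ r_{ij}=o(\tau')\}.
\]
In that case $\hat\rho_b$ is the boundary coordinate belonging to $\sigma_b$ in
the new chart. Finally $R'\subsetneq R$, since one entry of $\tau w$ is
$\pm\tau'$. So every $S\subset R'$ with domain $A_b$, $\sigma_b=o(\tau')$, is
among those just considered and is still pending. This is (ii) at $\tilde p$.
\end{proof}

\begin{corollary}\label{sc-chart}
Every admissible order defines a compact manifold with corners $X^n_{\scat}$.
If a sorted sequence converges to $p\in X^n_{\scat}$ then $F_0$ gives a scale
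chart at $p$.
\end{corollary}

\begin{proof}
By Proposition~\ref{induct} all the blow ups can be carried out. At the end
$k=K$, since otherwise $H_R$ would be pending. So $\tau=O(x_j)$ for every
$j\in A$, and $\tau+r_j\asymp r_j$ for every follower.
\end{proof}

\section{Scattering stretched projections}\label{proj}

\begin{theorem}[Melrose--Singer]\label{main}
Let $X$ be a compact manifold with connected boundary. The spaces $X^n_{\bo}$
and $X^n_{\scat}$ are independent of the admissible orders used, in the sense
that the identity map of the interior extends to a diffeomorphism, and the
permutations of the factors lift to diffeomorphisms of both. Every projection
$\pi:X^n\to X^l$ onto $l$ of the factors has unique smooth lifts $\pi_{\bo}$
and $\pi_{\scat}$ making the diagram
\begin{equation}\label{diagram}
\xymatrix{
X^n_{\scat}\ar[r]\ar[d]_{\pi_{\scat}}&X^n_{\bo}\ar[r]\ar[d]_{\pi_{\bo}}
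&X^n\ar[d]_{\pi}\\
X^l_{\scat}\ar[r]&X^l_{\bo}\ar[r]&X^l}
\end{equation}
commute, where the horizontal arrows are the blow-down maps. Both lifts are
b-fibrations.
\end{theorem}

\begin{proof}
First let $\pi(z)=(z_1,\dots,z_l)$ with $l\le n$, and construct the source and
target using any admissible orders. Given $p\in X^n_{\scat}$, take a sorted
sequence converging to it. By compactness we may assume that its image under
$\pi$ converges to some $p'\in X^l_{\scat}$. For $j\le l$, whether $j$ is a
head or a follower, and if a follower the index $j^-$ and the functions $u_j$
and $r_j$, are all determined by the first $j$ components of the sequence. So
the image sequence is sorted, and its frame $F'_0$ is part of $F_0$, with the
same sizes. By Corollary~\ref{sc-chart} and Lemma~\ref{forget}, $\pi$ extends
smoothly to a neighbourhood of $p$ and has the form \eqref{normal} there.

Since the interior is dense these local extensions are unique, and so they fit
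together to give a b-fibration $\pi_{\scat}$. The same argument, with the
product frames and Lemma~\ref{b-chart}, gives $\pi_{\bo}$. The diagram commutes
on the interior and hence everywhere.

Taking $l=n$ shows that the identity extends smoothly, in both directions,
between the spaces constructed in any two admissible orders. So they are
diffeomorphic. A permutation of the factors permutes the centres and carries
admissible orders to admissible orders, so it lifts to a diffeomorphism.
Finally, a general projection is a permutation followed by the projection
already treated.
\end{proof}

\section{Boundary hypersurfaces}\label{hyps}

The charts also give the exponents needed to push forward asymptotic
expansions. For a clustering $R$, let $\varrho_R$ be a defining function for
the lift to $X^n_{\scat}$ of the front face of $H_R$.

\begin{corollary}
Let $\pi$ be the projection onto the first $l$ factors and let $S$ be a
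clustering in $[l]$. Then $\pi_{\scat}^*\varrho_S$ is a positive smooth
multiple of the product of the $\varrho_R$ over all $R$ with $R\cap[l]^2=S$.
\end{corollary}

\begin{proof}
Work in the charts at $p$ and $p'$ used above. In the proof of
Proposition~\ref{induct}, the $a$th blow up whose centre contains the limit
fixes $\sigma_a$ for good and has front face $\{\rho_a=0\}$. Its clustering is
\[
R_a=\{(i,j)\in E;\ r_{ij}=o(\sigma_{a-1})\}
=\{(i,j)\in E;\ r_{ij}=O(\sigma_a)\},
\]
the two descriptions agreeing because the entries of $\tau w$ are $O(\tau')$.
Let $S_1,\dots,S_{K'}$ be the corresponding clusterings at $p'$. If
$a_{b-1}<a\le a_b$ then $\sigma_a=o(\sigma'_{b-1})$ and
$\sigma'_b=O(\sigma_a)$, so the two descriptions of $S_b$ show that
$R_a\cap[l]^2=S_b$. If $a>a_{K'}$ then $R_a\cap[l]^2$ is empty, since
$\sigma'_{K'}=O(x_i)$ for $i\le l$. The claim now follows from
\eqref{proj-coords}.
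\end{proof}

\end{document}
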